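\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\usepackage[labelfont=bf,font=small]{caption}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\pin}{\textsf{in}}
\newcommand{\pout}{\textsf{out}}

\title{Pushing Blocks via Inspections: \\
  A Short Proof that Push-1F is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ani, Chung, Demaine, Diomidova,
Hendrickson, and Lynch that the pushing-block puzzle Push-1F is
PSPACE-complete. It also covers their extension to Push-$k$ for every
$k \ge 2$. We reduce directly from Nondeterministic Constraint Logic, using one
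block per edge and one block per AND vertex, so that any illegal move seals off
a hallway forever. A single five-block gadget, repeated along a curve, then
forces the agent to inspect every hallway before it can win. This replaces the
framework of checkable gadgets used in earlier proofs.
\end{abstract}

\section{Introduction}

A \defn{Push-1F} puzzle is a rectangular grid in which each cell is empty,
holds a movable \defn{block}, or is a fixed \defn{wall}. An agent steps between
horizontally or vertically adjacent cells. It may step into a cell holding a
block if the next cell in that direction is empty, and doing so pushes the block
into that cell. The question is whether the agent can get from a given start
cell to a given goal cell. In \defn{Push-$k$}, the agent may push a line of up
to $k$ blocks at once, and there are no walls.

Demaine, Demaine, and O'Rourke \cite{DDO} proved Push-1, and hence Push-1F,
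NP-hard in 2000. Ani et al.\ \cite{ACD} proved that Push-1F is PSPACE-complete,
and likewise Push-$k$ for $k \ge 2$. In this paper, we give a much shorter proof
of both results. The only hardness result we use is that of planar
Nondeterministic Constraint Logic (NCL) \cite{HD}.

The difficulty with Push-1F is that a block meant to go back and forth can also
be pushed too far, which may open a passage that should stay closed. Ani et al.\
detect such misuse by making the agent perform checking traversals of every
gadget at the end of the puzzle. Their proof combines three base gadgets into
single-use gadgets, builds two kinds of crossover from those, and proves a
general postselection theorem. It then applies that theorem three times, to
obtain a diode, a precursor gadget, and a self-closing door. Two later proofs
establish the stronger result that Push-1 is PSPACE-complete, and both also rest
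on checkable gadgets. DeStefano and Liang \cite{DL} build a self-closing door
and verify it by computer. The MIT Hardness Group \cite{MIT} extends the
checking framework to reconfiguration and reduces from NCL, using AND, OR, and
crossover gadgets.

We keep the idea of a final check, but check only that \emph{every hallway can
still be reached}. Two observations make this work.
\begin{enumerate}
\item The check can carry the logic of the reduction, besides catching misuse.
  Represent an NCL edge by a block that cuts off the edge's tail from the rest
  of the puzzle. Then a vertex with no incoming edge is a room that can never be
  entered again. So an OR vertex is just a junction, and an AND vertex turns out
  to need one block. No crossover is needed, because the agent can walk across
  an edge in either orientation.
\item The check is easy to force. Put a trap on each hallway, and let the switch
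  that unlocks each trap lie inside the previous one. The agent then has to
  visit the traps in order. It travels between them through the hallways
  themselves, so no separate checking path has to be insulated from the rest of
  the puzzle.
\end{enumerate}
The Push-1F reduction is drawn completely in Figures~\ref{fig:station}
and~\ref{fig:tracks}.

Several ingredients come from earlier work. The final check, threaded through
the whole construction, is from \cite{ACD}. Our gate is a relative of their
protodiode, and our goal gadget plays the role of their weak opening gadget.
Punishing illegal moves by unrecoverable positions goes back to Culberson's
proof for Sokoban \cite{Cul}. Reducing from NCL to block pushing, with an agent
that roams among the gadgets, is from \cite{HD} and, for Push-1, \cite{MIT}. The
trap in our station is a variant of the no-reverse gadget of \cite{DDO}. We
prove every property of these gadgets that we use. We do not reprove the
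hardness of Push-1, nor the results of \cite{ACD} on other games.

A position has polynomial size, so a solution can be guessed move by move, and
all these puzzles are in PSPACE by Savitch's Theorem \cite{Sav}. It remains to
prove hardness.

Section~\ref{sec:mazes} defines mazes and recalls NCL.
Section~\ref{sec:inspection} shows how to force an inspection of a maze.
Section~\ref{sec:push1f} proves that Push-1F is PSPACE-complete, and
Section~\ref{sec:pushk} adapts the gadgets to Push-$k$.
Section~\ref{sec:open} lists open problems.

\section{Mazes and Constraint Logic}
\label{sec:mazes}

In the figures, \verb|#| is a wall and \verb|.| is an empty cell. Coordinates
$(x,y)$ increase to the east and to the north. Gadgets may be rotated and
reflected. We often use the following fact: a block with a wall to its north or
south cannot move vertically, and a block with a wall to its east or west cannot
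move horizontally.

A \defn{maze} is a puzzle without a goal that is laid out along a connected
plane graph. Each vertex is a three-way junction, a dead end, or a constant-size
gadget that blocks can neither enter nor leave. Each edge is a \defn{hallway},
an empty corridor of width one whose length and shape are irrelevant. The agent
starts in a hallway. A \defn{play} is a finite sequence of legal moves from the
initial position.

We describe all our puzzles as plane graphs of gadgets and corridors. Such a
description can be laid out on a grid of polynomial size in the usual way.
Subdivide edges to make the graph simple, draw it with straight segments
\cite{FPP}, magnify the drawing by a polynomial factor, and let the corridors
follow the segments. This leaves any desired constant amount of wall between
different gadgets and corridors.

\subsection{Known Hardness Results}

An \defn{AND/OR graph} is a cubic graph whose edges are colored red or blue.
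Each vertex is an \defn{OR vertex}, with three blue edges, or an \defn{AND
vertex}, with one blue and two red edges. Given an orientation, an OR vertex is
\defn{satisfied} if it has an incoming edge. An AND vertex is satisfied if its
blue edge is incoming or both of its red edges are. An orientation is
\defn{legal} if it satisfies all vertices.

\begin{theorem}[Hearn and Demaine \cite{HD}]
\label{thm:ncl}
The following problem is PSPACE-complete. Given a simple planar AND/OR graph
$G$, a legal orientation, and an edge $f$, decide whether $f$ can be reversed by
a sequence of single-edge reversals that keeps the orientation legal.
\end{theorem}

We may assume that $G$ is connected, by keeping only the component of $f$.

\section{Forcing an Inspection}
\label{sec:inspection}

In this section, we show how to make the agent reach a marked hallway and then
visit all the others.

\begin{definition}
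Let $M$ be a maze with a marked hallway $h$. A position of $M$ is \defn{open} if
the agent can walk to every hallway without pushing. An \defn{inspection} of $M$
is a play in which the agent stands in $h$ at some time $\sigma$, and stands in
each hallway at some time $\ge \sigma$. After time $\sigma$, an inspection may
also contain \defn{jumps}, which move the agent to any hallway cell that it has
occupied at time $\sigma$ or later.
\end{definition}

Allowing jumps saves us from ruling out shortcuts between places that have
already been inspected.

\begin{theorem}
\label{thm:inspect}
Given a maze $M$ with a marked hallway $h$, we can construct in polynomial time
a Push-1F puzzle $P$ such that
\begin{enumerate}
\item if some play of $M$ ends in an open position, then $P$ is solvable; and
\item if $P$ is solvable, then $M$ has an inspection.
\end{enumerate}
\end{theorem}

\subsection{Base Gadgets}

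\begin{figure}[!htbp]
\centering
\begin{minipage}[b]{0.55\linewidth}
\begin{verbatim}
      in     H
 3  #  .  #  .  #  #  #  #  #  #  #
 2  #  .  #  .  #  #  .  s  .  #  #
 1  #  .  #  .  #  #  .  t  .  .  #
 0  #  p  q  e  .  .  b  .  #  .  #
-1  #  .  #  .  #  .  #  .  #  .  #
-2  #  #  #  .  #  .  .  .  #  .  #
-3  #  #  #  .  #  #  #  #  #  .  #
             H                out
   -3 -2 -1  0  1  2  3  4  5  6  7
\end{verbatim}
\centering (a) Station
\end{minipage}
\begin{minipage}[b]{0.22\linewidth}
\begin{verbatim}
   #  .  #  .  #
   #  p  o  p  #
   #  .  *  .  #
   #  #  #  #  #
\end{verbatim}
\centering (b) Goal gadget
\end{minipage}
\caption{The gadgets that force an inspection. The letters $p,q,b,s,t,o$ are
  blocks. The crossing $e$ and the goal $*$ are empty cells.}
\label{fig:station}
\end{figure}

A \defn{station}, shown in Figure~\ref{fig:station}(a), sits on a hallway, which
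runs through the column marked H. We call the cell $e$ its \defn{crossing}, and
the blocks $p$, $q$, and $b$ its \defn{pin}, \defn{plug}, and \defn{bolt}. The
cell south of a pin is its \defn{pocket}. To get to \pout, the agent must push
the bolt west, across its own way back. To return, it must push the bolt all the
way across the hallway. There is room for that only if the pin has been moved
and the plug pushed back.

\begin{lemma}
\label{lem:station}
Suppose the agent does not enter a station through \pout\ before it has left
through \pout.
\begin{enumerate}[label=(\alph*)]
\item The pin can be moved only by an agent arriving through \pin. The plug
  cannot move before the pin does.
\item The agent can reach \pout\ only if the bolt has moved, and its first move
  was westward.
\item If the bolt's first move is westward and the pin has not yet moved, then
  the agent is \defn{trapped}: it cannot get back to $e$ unless it leaves
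  through \pout\ and re-enters through another port.
\item If the bolt has not moved, and the agent steps onto $e$ from the west with
  the plug ahead of it, then the bolt never moves.
\item Suppose the plug and the blocks east of $e$ have not moved. Then an agent
  at $e$ can get to \pout. If the pin is absent or in its pocket, the agent can
  make a round trip from $e$ to \pout\ that leaves the hallway clear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pin cannot move horizontally, and its pocket is a dead end, so it must
be pushed from the north. The plug cannot move vertically, and to move
horizontally it needs the pin's cell to be vacated.

(b) While $b$ is unmoved, the only other block east of $e$ that the agent can
touch is $t$, from the south, where $s$ prevents the push. So $b$ must move, and
it can only move horizontally. Suppose it first moves east, to $(4,0)$. Then $b$
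cannot move again before $t$ does, and $t$ cannot move vertically before $b$
does. The block $s$ can only be pushed to the corner $(5,2)$, where it stays. So
the agent cannot get east of $t$, and the first move of $t$, if any, is to
$(5,1)$. From then on $t$ occupies $(5,1)$ or the corner $(6,1)$, and the agent
never reaches $(6,0)$.

(c) The bolt is now at $(2,0)$, with the agent east of it. It cannot move
vertically at $(2,0)$ or $(1,0)$, and the plug keeps it from going beyond $e$.
Every route from the agent to $e$ inside the station uses $(2,0)$ and $(1,0)$,
so the bolt stays in the way.

(d) The plug is now at $(1,0)$. It cannot move vertically there or at $(2,0)$,
and the bolt keeps it from going further east. So the agent never passes it.

(e) Walk around the loop to $(4,0)$ and push $b$ west once. Go to $(3,2)$, push
$s$ east and then $t$ south, and leave through $(5,1)$. For the round trip,
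begin by pushing $q$ west to $(-2,0)$. On the way back, go through $(4,1)$ and
$(3,1)$ to $(3,0)$, and push $b$ west to $(-1,0)$.
\end{proof}

The \defn{goal gadget}, shown in Figure~\ref{fig:station}(b), has two ports,
each closed by a pin.

\begin{lemma}
\label{lem:goal}
Each pin of the goal gadget can be moved only from its own port. Until both pins
have moved, the agent can neither reach the goal nor pass from one port to the
other. Once both have moved, it can reach the goal from either port.
\end{lemma}

\begin{proof}
A pin can only be pushed south, and it then fills its pocket. So the goal and
the opposite port can be reached only through the middle cell. The middle block
moves only horizontally, which is possible exactly when both pins have moved.
\end{proof}

\subsection{Chaining the Stations}

\begin{proof}[Proof of Theorem~\ref{thm:inspect}]
We first draw a simple curve that crosses every hallway. Take a spanning tree of
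the dual of the graph of $M$, and add each remaining dual edge with a short
piece erased at one end. This gives a plane tree that crosses every hallway
once. A closed curve that closely surrounds this tree crosses every hallway
twice. Cut the curve open just before it crosses $h$, and call its crossings
$e_1,\dots,e_n$ in order. Then $e_1$ lies in $h$, and every hallway contains one
of $e_1,\dots,e_{n-1}$.

We build $P$ from $M$ as follows.
\begin{enumerate}
\item Put station $i$ at $e_i$. For $i<n$, the curve runs through it from \pin\
  to \pout. Station $n$ faces the other way. Bend the hallway on both sides of
  each station, so that no block from a station can be pushed into a gadget
  of $M$.
\item For $i \le n-2$, join \pout\ of station $i$ to \pin\ of station $i+1$ by a
  corridor along the curve, called \defn{link $i$}.
\item Put the goal gadget on the curve between $e_{n-1}$ and $e_n$. Links $n-1$
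  and $n$ join its two ports to the \pout\ ports of stations $n-1$ and $n$.
\item Wall up the \pin\ ports of stations $1$ and $n$, and delete the pin of
  station $1$. The pin of station $n$ can thus never move.
\end{enumerate}
The agent starts as in $M$, outside the stations. Every link is closed at its
far end by a pin that can be moved only from inside the link. So each link is
first entered from its own station, and Lemma~\ref{lem:station} applies.

\medskip
First suppose that some play of $M$ ends in an open position. The agent makes
this play in $P$. Then, for $i=1,\dots,n-1$, it walks to $e_i$, goes along link
$i$, pushes the pin at the far end, and returns, using
Lemma~\ref{lem:station}(e). Finally it walks to $e_n$, goes along link $n$,
pushes the last pin, and reaches the goal.

\medskip
Now fix a play that solves $P$. If link $i$ is ever entered, let $\tau_i$ be the
time at which bolt $i$ first moves. By Lemma~\ref{lem:station}(b), this move is
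westward and comes before link $i$ is entered. We show by downward induction
that all links are entered and that
\[ \tau_1 < \tau_2 < \dots < \tau_n . \]

By Lemma~\ref{lem:goal}, links $n-1$ and $n$ are both entered. At time $\tau_n$
the agent is trapped, and link $n$ is a dead end unless link $n-1$ was entered
earlier. Hence $\tau_{n-1}<\tau_n$.

Next let $1<i<n$, and assume that links $i$ and $i+1$ are entered and
$\tau_i<\tau_{i+1}$. Suppose that pin $i$ has not moved by time $\tau_i$. Then
the agent is trapped, so to reach bolt $i+1$ it must escape through the far end
of link $i$. If $i=n-1$, this is impossible by Lemma~\ref{lem:goal}. If $i<n-1$,
then no block of station $i+1$ has moved by time $\tau_i$, so the agent can
escape only by stepping onto $e_{i+1}$ from the west with the plug ahead of it.
By Lemma~\ref{lem:station}(d), bolt $i+1$ then never moves, a contradiction. So
pin $i$ moves before $\tau_i$. Therefore link $i-1$ is entered before $\tau_i$,
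and $\tau_{i-1}<\tau_i$. This completes the induction.

Let $\tau_0$ be the start of the play. For $1 \le i<n$, let $\sigma_i$ be the
first time after $\tau_{i-1}$ at which the agent stands on $e_i$. Until
$\tau_i$, the east side of station $i$ can be reached only through $e_i$. So
$\sigma_i<\tau_i$, and the agent does not arrive from the east at time
$\sigma_i$. It does not arrive from the west either. Indeed, it would have come
through \pin, so $i>1$. The plug is unmoved at time $\tau_{i-1}$, and cannot be
pushed out of its row without the agent stepping on $e_i$. So the plug would be
ahead of the agent, and Lemma~\ref{lem:station}(d) would contradict the
existence of $\tau_i$. Thus at time $\sigma_i$ the agent arrives along the
hallway.

Stop the play at time $\sigma_{n-1}$. Ignore the blocks of the stations, and
erase every stretch of time that the agent spends outside the cells of $M$. Each
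such stretch begins and ends at a crossing. Consider one that ends at $e_i$.
\begin{itemize}
\item If it ends before $\tau_{i-1}$, then both sides of station $i$ are still
  dead ends, so it also began at $e_i$. This covers all stretches that end at
  $e_n$.
\item Otherwise it ends after $\sigma_i$, so it is a jump to a cell occupied at
  time $\sigma_i \ge \sigma_1$.
\end{itemize}
What remains visits $e_1,\dots,e_{n-1}$ at times $\sigma_1<\dots<\sigma_{n-1}$.
It is therefore an inspection of $M$, with $\sigma=\sigma_1$.
\end{proof}

\section{Push-1F is PSPACE-complete}
\label{sec:push1f}

In this section, we turn an instance $(G,f)$ of Theorem~\ref{thm:ncl} into a
maze $M$. We show that $M$ can be brought to an open position if $f$ can be
reversed, and that $M$ has no inspection otherwise.

\subsection{The Maze}

\begin{figure}[!htbp]
\centering
\begin{minipage}[b]{0.4\linewidth}
\begin{verbatim}
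             B
 1  #  #  #  .  #  #  #  #
 0  #  .  o  .  .  .  .  #
-1  #  .  #  #  .  #  .  #
       A        C     E
   -3 -2 -1  0  1  2  3  4
\end{verbatim}
\centering (a) Edge track
\end{minipage}
\begin{minipage}[b]{0.4\linewidth}
\begin{verbatim}
             B     D
 1  #  #  #  .  #  .  #  #
 0  #  .  o  .  .  .  .  #
-1  #  .  #  #  .  #  .  #
       A        C     E
   -3 -2 -1  0  1  2  3  4
\end{verbatim}
\centering (b) Gate
\end{minipage}
\caption{The two tracks, with the block $o$ at $j=-1$. They differ only in the
  opening $D$.}
\label{fig:tracks}
\end{figure}

Figure~\ref{fig:tracks} shows the two gadgets of the maze, which we call
\defn{tracks}. Every cell of the row has a wall to its north or south, so the
block stays in the row. Write $j$ for its $x$-coordinate. The track is
\defn{low} if $j \le 0$, \defn{middle} if $j=1$, and \defn{high} if $j \ge 2$.
The following facts can be read off the figure.
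\begin{enumerate}[label=(T\arabic*)]
\item In a low track, the cells west of the block meet no opening except $A$.
\item In a middle track, the block covers $C$. The cells west of it connect $A$
  to $B$, and the cells east of it connect $D$ (if present) to $E$.
\item In a high track, the cells east of the block meet no opening except $E$.
\item If $j=-1$, all openings except $A$ are connected to each other. If $j=2$,
  then $A$, $B$, and $C$ are connected to each other.
\end{enumerate}

Fix a plane embedding of $G$, and let $f$ initially point from $u$ to $v$. We
build $M$ as follows.
\begin{enumerate}
\item Each OR vertex becomes a junction.
\item Each AND vertex becomes a gate. Its blue edge attaches at $A$, and its red
  edges attach at $B$ and $D$. A dead-end hallway leaves $E$. The opening $C$
  leads into the face between the edges at $D$ and $A$.
\item Each edge other than $f$ becomes an edge track. Hallways join $A$ and $E$
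  to its two endpoints, and $B$ and $C$ lead into the faces on its two sides. We
  say that the edge \defn{points} to the endpoint at $E$ if the track is low,
  and to the endpoint at $A$ otherwise. Thus an edge points away from the side
  its block is on.
\item The edge $f$ becomes a gate, with $A$ joined to $v$. The openings $B$ and
  $D$ lead into the surrounding face. Dead-end hallways leave $C$ and $E$, and
  the one at $C$ is the marked hallway $h$. We say that $f$ points to $v$ unless
  this gate is low. At $u$, the hallway for $f$ is a dead end.
\item In each face of $G-f$, a tree of hallways, called a \defn{plaza}, joins
  all the openings that lead into that face.
\end{enumerate}
The openings of a gate occur in the cyclic order $A,B,D,E,C$, so this
construction is planar.

An arrangement of the blocks is \defn{tidy} if
\begin{itemize}
\item the orientation it represents is legal;
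\item every edge track has $j=-1$ or $j=2$, and the gate of $f$ has $j=1$; and
\item the gate of every AND vertex either has $j=-1$ with the blue edge
  incoming, or has $j=1$ with both red edges incoming. We say that the gate
  \defn{relies on} these edges.
\end{itemize}
The blocks start in a tidy arrangement that represents the given orientation,
and the agent starts in a plaza.

\subsection{Simulating Legal Reversals}

\begin{lemma}
\label{lem:complete}
If $f$ can be reversed, then some play of $M$ ends in an open position.
\end{lemma}

\begin{proof}
We first show that, in a tidy arrangement, all hallways except $h$ are connected
through empty cells. By (T4), every edge track connects the plazas on its two
sides. The dual of $G-f$ is connected, so all plazas are connected. By (T4) and
(T2), the hallway by which an edge points into a vertex is connected to a plaza.
This takes care of the hallways at a junction. At an AND gate with $j=-1$, the
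hallway at $A$ is incoming, and $B,D,E$ are connected to the plaza at $C$. At an
AND gate with $j=1$, the hallways at $B$ and $D$ are incoming, and they are
connected to $A$ and $E$. In the gate of $f$, the opening $E$ is connected to
the plaza at $D$.

Now follow a legal sequence of reversals up to the first reversal of $f$.
Suppose the next step turns an edge $g$ away from a vertex $w$. If $w$ is an AND
vertex whose gate relies on $g$, then legality of the step means that the blue
edge and both red edges of $w$ are incoming. In that case the agent first
switches the gate, pushing its block from $-1$ to $1$ through $A$, or from $1$
to $-1$ through $D$. The arrangement is still tidy, and no gate relies on $g$.

If $g \ne f$, the agent enters the track of $g$ at the end opposite to $w$, and
pushes the block from $-1$ to $2$ or from $2$ to $-1$. The arrangement is tidy
again. Each of these operations leaves the agent next to $B$ or $C$, so it can
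walk on to any hallway except $h$.

If $g=f$, the agent enters the gate of $f$ through $D$ and pushes the block from
$1$ to $-1$. This connects $h$ to the plaza. The other hallways stay connected
by the argument of the first paragraph, because $u$ and $v$ are satisfied
without $f$ and no gate relies on it. So the position is open.
\end{proof}

\subsection{Illegal Reversals Seal a Hallway}

Suppose an edge points away from a vertex $w$. Its \defn{tail} at $w$ consists
of the hallway from $w$ to its track, together with the cells of the track on
$w$'s side of the block. (The tail of $f$ at $u$ is just the dead-end hallway.)
By (T1)--(T3), a tail can be entered only from $w$.

Table~\ref{tab:seal} lists five situations. Each comes with a set of empty
cells, its \defn{enclosure}, and with a hallway inside the enclosure.

\begin{table}[!htbp]
\centering
\small
\begin{tabular}{|c|l|l|l|}
\hline
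 & Situation & Enclosure & Hallway \\
\hline
1 & OR vertex, all edges outgoing
  & junction, three tails & any of the three \\
2 & AND gate low, edge at $A$ outgoing
  & west cells, tail at $A$ & at $A$ \\
3 & AND gate middle, edges at $A,B$ outgoing
  & west cells, tails at $A,B$ & at $A$ \\
4 & AND gate middle, edge at $D$ outgoing
  & east cells, tail at $D$, dead end at $E$ & at $E$ \\
5 & any gate high
  & east cells, dead end at $E$ & at $E$ \\
\hline
\end{tabular}
\caption{Ways to seal a hallway. The west and east cells are the cells of the
  gate's row on that side of its block.}
\label{tab:seal}
\end{table}

\begin{lemma}
\label{lem:seal}
Suppose that at some moment a situation of Table~\ref{tab:seal} holds and the
agent is outside its enclosure. Then the agent never enters the listed hallway
afterward, even if it may jump to cells that it has occupied since that moment.
\end{lemma}

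\begin{proof}
By (T1)--(T3), the enclosure is bounded by walls and blocks. An agent outside
can push one of these blocks only into the enclosure. After such a push the same
situation holds, except that 3 may become 2, and 4 may become 5. In all cases
the new enclosure is a subset of the old one and contains the same listed
hallway. So the agent is still outside it, and so is every cell that the agent
has occupied since the given moment.
\end{proof}

\begin{lemma}
\label{lem:sound}
If $M$ has an inspection, then $f$ can be reversed.
\end{lemma}

\begin{proof}
An inspection visits every hallway at time $\sigma$ or later, so the hypothesis
of Lemma~\ref{lem:seal} never holds before $\sigma$. The agent is in $h$ at time
$\sigma$, so by (T2) the gate of $f$ has stopped being middle at some earlier
time. Consider the first such time. If the gate became high, then situation 5
would hold with the agent west of the block, outside the enclosure. So the gate
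becomes low, which reverses $f$.

Up to and including this time, the represented orientation changes one edge at a
time. Suppose that one of these reversals is the first to leave a vertex $w$
unsatisfied. The agent has just pushed the block of an edge toward $w$, and
stands behind that block. So it is outside the junction or gate of $w$, its dead
end, and all tails at $w$. If $w$ is an OR vertex, situation 1 holds. If $w$ is
an AND vertex, then its edge at $A$ is outgoing, and so is its edge at $B$ or at
$D$. Then situation 2 holds if the gate is low, 3 or 4 if it is middle, and 5 if
it is high. In every case the hypothesis of Lemma~\ref{lem:seal} holds before
$\sigma$, a contradiction. So all the reversals are legal.
\end{proof}

\begin{theorem}
Push-1F is PSPACE-complete.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:inspect} to $M$ and $h$. By Lemmas~\ref{lem:complete}
and~\ref{lem:sound}, the resulting puzzle is solvable if and only if $f$ can be
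reversed. Hardness follows from Theorem~\ref{thm:ncl}.
\end{proof}

\section{Push-$k$ for $k \ge 2$}
\label{sec:pushk}

In this section, we carry out the same reduction for Push-$k$, for any fixed
$k \ge 2$. As observed in \cite{DDO,ACD}, a $(k+1)\times(k+1)$ square of blocks
acts as a wall, because the first push to disturb it would have to move at least
$k+1$ blocks. So it suffices to give gadgets for an agent of strength $k$ in
which every wall cell lies in such a square of walls. The arguments above use
the gadgets only through (T1)--(T4) and Lemmas~\ref{lem:station}
and~\ref{lem:goal}, which we now re-establish. A \defn{train} is a horizontal
line of $k$ adjacent blocks.

\paragraph{Tracks.}
The row is $-2k \le x \le 3k$. The openings $A,C,E$ are on its south side at
$x=-2k,k,3k$, and $B,D$ are on its north side at $x=0,2k$. The block becomes a
train on $[j,j+k-1]$. No block of the train can move vertically, so the train
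moves as one piece. The track is low if $j \le 0$, middle if $1 \le j \le k$,
and high if $j>k$. The positions $j=-1,1,2$ are replaced by $j=-k,1,k+1$. With
these changes, (T1)--(T4) hold.

\begin{figure}[!htbp]
\centering
\begin{minipage}{0.58\linewidth}
\begin{verbatim}
      in           H                out
 1  #  .  #  #  #  .  #  #  #  #  #  .  #  #
 0  #  p  q  q  .  e  .  .  .  .  b  b  .  #
-1  #  .  #  #  #  .  #  #  #  .  .  .  .  #
-2  #  #  #  #  #  .  #  #  #  #  #  #  #  #
                   H
   -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8
\end{verbatim}
\end{minipage}
\caption{The station for Push-2. The corridor on the right turns a corner
  before it reaches \pout.}
\label{fig:station2}
\end{figure}

\paragraph{Station.}
Refer to Figure~\ref{fig:station2}. The row is $-2k \le x \le 3k+1$, and the
hallway crosses it at $e=(0,0)$. The pin is at $x=-2k$, with \pin\ to its north
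and its pocket to its south. The plug is a train on $[-2k+1,-k]$, and the bolt
is a train on $[2k+1,3k]$. An alcove occupies the cells $(x,-1)$ with
$2k \le x \le 3k+1$. A corridor runs north from $(3k,0)$ and turns a corner
before reaching \pout. We check the parts of Lemma~\ref{lem:station}.
\begin{enumerate}[label=(\alph*)]
\item The proof is unchanged.
\item The bolt covers $(3k,0)$. If its first move is eastward, then it is stuck
  against the end of the row and still covers $(3k,0)$, because $k \ge 2$. So
  unless the first move is westward, the agent can clear this cell only by
  pushing its block north. That block then obstructs the corridor forever, at or
  before the corner.
\item The bolt is now on $[2k,3k-1]$, so the alcove no longer leads around it.
  Every cell it can occupy, other than $e$, has a wall to the north. The plug
  stops it at $[-k+1,0]$, where it still covers $e$.
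\item The plug is now on $[1,k]$. It cannot be split, and it stops at
  $[k+1,2k]$, where it forms a line of $2k>k$ blocks with the bolt. So the agent
  never reaches the alcove.
\item Walk through the alcove, push the bolt west once, and go north. For the
  round trip, begin by pushing the plug west once, and end by pushing the bolt
  to $[-k,-1]$.
\end{enumerate}

\paragraph{Goal gadget.}
The row is $-k \le x \le k$. The pins are at $x=\pm k$, with ports to the north
and pockets to the south. There is one block at $x=-1$, there are $k-1$ blocks
on $[1,k-1]$, and the goal is $(0,0)$. An agent entering at either end has all
$k$ blocks ahead of it and cannot get past them. It can reach $(0,0)$ exactly
when it can push one of them into the cell of the opposite pin. This proves
Lemma~\ref{lem:goal}.

\medskip
In each of these gadgets, any two side openings on the same side of the row are
separated by at least $2k-1 \ge k+1$ columns of wall. We extend each port by a
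straight corridor of length $k+1$, keep different gadgets and corridors far
apart, and surround the puzzle by a margin of thickness $k+1$. Then every wall
cell lies in a $(k+1)\times(k+1)$ square of walls, and we can replace all walls
by blocks. We have proved the following.

\begin{theorem}
Push-$k$ is PSPACE-complete for every $k \ge 2$.
\end{theorem}

\section{Open Problems}
\label{sec:open}

For $k=1$, our gate, station, and goal gadget all use walls of thickness one, so
the reduction does not apply to Push-1. Can they be replaced by small gadgets
with thick walls? That would give an equally short proof of the theorem of
\cite{DL,MIT}. The edge track already has thick walls.

The reduction also says nothing about Push-$*$, where the agent's strength is
unlimited and squares of blocks no longer act as walls. Its complexity is left
open in \cite{ACD,DL}.

\end{document}
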